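\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\bN}{\mathbf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Laplace transform in the Dunkl setting]{The Laplace transform and the Blaschke--Santal\'o inequality in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp $L^p$--$L^q$ constant, for $0<p<1$ and $q=p/(p-1)$, of the Laplace transform defined by the Dunkl kernel and acting on reflection invariant functions. The root system and the nonnegative multiplicity are arbitrary. The extremal functions are exactly the Gaussians, and the quotient of the two norms is monotone along the Dunkl heat flow. Letting $p\to0$, we obtain the Blaschke--Santal\'o inequality for the Dunkl measure with its equality cases, and a symmetrised Talagrand inequality which covers the $\beta$-Hermite ensembles for all $\beta>0$. The proofs rest on a sign property of the Dunkl heat semigroup on vector fields and a Perron--Frobenius argument.
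\end{abstract}
\maketitle

\section{Introduction}

The norm of the classical Fourier transform from $L^p(\RN)$ to $L^{p'}(\RN)$, $1<p<2$, is attained at Gaussians, by the theorem of Babenko and Beckner \cite{Be}. Nakamura and Tsuji \cite{NT} proved a real counterpart. On even nonnegative functions the Laplace transform satisfies a reverse inequality for $0<p<1$, again with Gaussian extremals, and the limit $p\to0$ is the Blaschke--Santal\'o inequality.

In Dunkl's theory \cite{Du} the exponential $e^{\ip xy}$ gives way to a kernel $E(x,y)$ attached to a finite reflection group, and Lebesgue measure to a measure $\omega$ whose density vanishes on the mirrors. Much of real variable theory survives this change. For instance, Han, Lee, Li and Wick \cite{HLLW} placed the norm of the commutator $[b,R_j]$ with a Dunkl Riesz transform between two BMO norms, and Dziuba\'nski and Hejna \cite{DH} then showed that the one defined by Euclidean balls is the right one. These methods do not give sharp constants. The usual tools for that purpose are translations, rotations and Steiner symmetrisation, none of which preserves $\omega$.

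We first fix the setting. Let $R$ be a root system spanning $\RN$, with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the group generated by the reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$, and let $\kappa\ge0$ be a $G$-invariant function on $R$. Put
$$d\omega(x)=\prod_{\alpha\in R}|\ip\alpha x|^{\kappa(\alpha)}dx,\qquad \bN=N+\sum_{\alpha\in R}\kappa(\alpha),\qquad c_\kappa=\int e^{-\|x\|^2/2}d\omega(x).$$
The \emph{Dunkl--Laplace transform} is
$$\cL f(y)=\int_{\RN}E(x,y)f(x)\,d\omega(x),$$
so that the Dunkl transform is $\mathcal F_\kappa f(\xi)=c_\kappa^{-1}\cL f(-i\xi)$. For $r\ne0$ we write $\|f\|_r=(\int|f|^rd\omega)^{1/r}$, with $\infty^r=0$ if $r<0$.

The word \emph{invariant} always means $G$-invariant. Let $V_1,\dots,V_m$ be the spans of the irreducible components of $R$, with orthogonal projections $P_1,\dots,P_m$. An \emph{invariant Gaussian} is a function $c\exp(-\sum_ja_j\|P_jx\|^2)$ with $c,a_j>0$.

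The question we answer is this: ``{\it Are Gaussians extremal for the real Dunkl kernel, for every root system and every multiplicity?}''

Our first result is the property of the Dunkl heat semigroup $H_t$ on which the answer depends. Fix positive roots $R_+$ with simple roots $\alpha_1,\dots,\alpha_N$, and consider the Weyl chamber and its dual cone,
$$\cC=\{x:\ip{\alpha_i}x>0\text{ for all }i\},\qquad \cC^*=\Big\{\sum_i\lambda_i\alpha_i:\lambda_i\ge0\Big\}.$$
A vector field $v:\RN\to\RN$ is \emph{equivariant} if $v(\sigma x)=\sigma v(x)$ for all $\sigma\in G$. Scalar operators act on fields componentwise.

\begin{theorem}\label{cone}
Let $\Lambda$ be $\overline\cC$ or $\cC^*$, and let $v\in L^2(d\omega;\RN)$ be equivariant. If $v(x)\in\Lambda$ for a.e. $x\in\cC$, then $H_tv(x)\in\Lambda$ for all $x\in\cC$ and $t>0$.
\end{theorem}

This is not a consequence of the positivity of the heat kernel alone, since the reflected copies of $v$ point out of $\Lambda$. With it we prove the main theorem.

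\begin{theorem}\label{laplace}
Let $0<p<1$ and $q=p/(p-1)$. If $f\ge0$ is invariant and $0<\|f\|_p<\infty$, then
\begin{equation}\label{main}
\|\cL f\|_q\ge C_p\|f\|_p,\qquad C_p=c_\kappa^{2/q}\bigg(\frac{p^{1/p}}{|q|^{1/q}}\bigg)^{\bN/2}.
\end{equation}
Equality holds if and only if $f$ agrees a.e. with an invariant Gaussian. Moreover, if $f_t=(H_t(f^p))^{1/p}$, then $\|f_t\|_p$ is constant and $\|\cL f_t\|_q$ is nonincreasing for $t\ge0$.
\end{theorem}

So the constant has Beckner's form, with the homogeneous dimension $\bN$ in place of $N$. To state the limiting case, let $B$ be the unit ball, and define the polars of a function $u\ge0$ and of a convex body $K$ by
$$u^\circ(y)=\inf_{x:\,u(x)>0}\frac{e^{-\ip xy}}{u(x)},\qquad K^\circ=\{y:\ip xy\le1\text{ for all }x\in K\}.$$

\begin{theorem}\label{santalo}
If $u\ge0$ is invariant and $0<\|u\|_1<\infty$, then for every $t>0$
\begin{equation}\label{BS}
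\|u\|_1\|u^\circ\|_1\le\|H_tu\|_1\|(H_tu)^\circ\|_1\le c_\kappa^2 .
\end{equation}
The value $\|u\|_1\|u^\circ\|_1=c_\kappa^2$ is attained by invariant Gaussians, and only by functions that agree a.e. with one. For every invariant convex body $K$,
\begin{equation}\label{BSK}
\omega(K)\,\omega(K^\circ)\le\omega(B)^2,
\end{equation}
with equality if and only if $K$ is an invariant ellipsoid.
\end{theorem}

Central symmetry cannot replace invariance in \eqref{BSK}. If $N\ge2$ and $\kappa\not\equiv0$, take a centred ellipsoid with generic axes and semi-axes $\lambda,\lambda^{-1},1,\dots,1$. The left side then grows like $\lambda^{2(\bN-N)}$ as $\lambda\to\infty$.

Next let $d\gamma=c_\kappa^{-1}e^{-\|x\|^2/2}d\omega$, and let $M_\rho h(y)=(H_{(1-\rho^2)/2}h)(\rho y)$, $0<\rho<1$, be the Dunkl--Mehler operator. We write $W_2$ for the quadratic Wasserstein distance and $\mathrm{Ent}(\cdot\,|\gamma)$ for relative entropy.

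\begin{corollary}\label{cor}
For invariant $h\ge0$ and invariant probability measures $\mu_1,\mu_2$,
\begin{align}
\|M_\rho h\|_{L^{1-\rho^{-2}}(\gamma)}&\ge\|h\|_{L^{1-\rho^2}(\gamma)},\label{hyper}\\
W_2(\mu_1,\mu_2)^2&\le2\,\mathrm{Ent}(\mu_1|\gamma)+2\,\mathrm{Ent}(\mu_2|\gamma).\label{tal}
\end{align}
\end{corollary}

For $R=A_{n-1}$ and $\kappa=\beta/2$, the measure $\gamma$ is the traceless $\beta$-Hermite ensemble.

We now describe the earlier work. The Euclidean functional Santal\'o inequality is due to Ball \cite{Ba} and to Artstein-Avidan, Klartag and Milman \cite{AKM}. The Euclidean form of \eqref{tal} is due to Fathi \cite{Fa}, and there is a free analogue \cite{Di}. The Euclidean forms of \eqref{main}, \eqref{hyper} and the two monotonicity statements are in \cite{NT} for even functions; see \cite{CFL} for functions that are not even.

For the special multiplicities that come from symmetric spaces, such as $\beta=1,2,4$ above, invariant functions are radial parts of functions on a larger Euclidean space, and our inequalities reduce to Euclidean ones. For $G=\mathbb Z_2^N$, \eqref{BSK} follows from the multiplicative Pr\'ekopa--Leindler inequality as in \cite{FM}. We know of no earlier result for an irreducible system of rank at least two with general multiplicity. The general problem of maximising weighted volume products is posed in \cite{CKLR}, and \eqref{BSK} was recently proved for even log-concave measures \cite{WS}, a class to which $\omega$ does not belong when $\kappa\not\equiv0$. We stress that our theorems concern invariant functions and the real kernel. We do not prove the sharp Hausdorff--Young inequality for $\mathcal F_\kappa$.

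The heat flow scheme and the passage to $p=0$ are taken from \cite{NT}. There the sign of the time derivative comes from the Brascamp--Lieb variance inequality and the Cram\'er--Rao bound, which would have to be applied on a larger Euclidean space that does not exist for general $\kappa$. We use neither. We bound the derivative by the norm of a conditional expectation acting on equivariant fields. Theorem \ref{cone} makes this operator order preserving, and the field $x\mapsto x$ turns out to be a positive eigenvector, whatever $f$ is. The Schur test then gives the norm exactly, and the Perron--Frobenius description of the top eigenspace gives the extremals.

Theorem \ref{cone} is proved in Section 2. Sections 3 and 4 contain the inequality and the equality case of Theorem \ref{laplace}. Theorem \ref{santalo} and Corollary \ref{cor} are proved in Section 5.

\section{Proof of Theorem \ref{cone}}

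The Dunkl operators are
$$T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\ip\alpha\xi\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x}.$$
We put $T_j=T_{e_j}$ and $\Delta=\sum_jT_j^2$. Note that $T_\xi f=\partial_\xi f$ for invariant $f$. We use the following standard facts; see \cite{deJ,R1,R2,R3}. Letters $c,C$ denote positive constants that may change from line to line.

\begin{itemize}
\item[(i)] $E$ is entire and symmetric, $E(\sigma x,\sigma y)=E(x,y)$ for $\sigma\in G$, $E(tx,y)=E(x,ty)$, and $T_{\xi,x}E(x,y)=\ip\xi yE(x,y)$. By R\"osler's theorem,
$$E(x,y)=\int e^{\ip\eta y}d\mu_x(\eta),$$
where $\mu_x$ is a probability measure on the convex hull of the orbit of $x$. Hence $e^{-\|x\|\|y\|}\le E(x,y)\le\max_{\sigma\in G}e^{\ip{\sigma x}y}$, and $\cL f$ is log-convex for $f\ge0$.

\item[(ii)] $\cL(e^{-a\|\cdot\|^2/2})(y)=c_\kappa a^{-\bN/2}e^{\|y\|^2/(2a)}$ for $a>0$. Both $E$ and $\omega$ factor over $V_1,\dots,V_m$.

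\item[(iii)] $T_j$ is skew-symmetric for $\omega$. Consequently
\begin{equation}\label{inter}
T_j\cL f=\cL(x_jf),\qquad \cL(T_jf)(y)=-y_j\cL f(y).
\end{equation}
The first identity holds if $\int|f|e^{r\|x\|}d\omega<\infty$ for all $r$. The second holds if $f\in C^1$ and $f,\nabla f$ have Gaussian decay.

\item[(iv)] $H_t=e^{t\Delta}$ is a symmetric Markov semigroup, it preserves the Schwartz class and integrals, and its kernel is
$$h_t(x,y)=c_\kappa^{-1}(2t)^{-\bN/2}e^{-(\|x\|^2+\|y\|^2)/(4t)}E\big(x/(2t),y\big).$$
The transform $\mathcal F_\kappa$ maps $L^1(d\omega)$ injectively into $C_0$, and $\mathcal F_\kappa H_t=e^{-t\|\xi\|^2}\mathcal F_\kappa$.

\item[(v)] For a Schwartz function $u$ and a bounded Lipschitz function $n$,
$$-\int n\,\Delta u\,d\omega=\int\bigg(\ip{\nabla n}{\nabla u}+\sum_{\beta\in R_+}\kappa(\beta)\frac{(n-n\circ\sigma_\beta)(u-u\circ\sigma_\beta)}{\ip\beta x^2}\bigg)d\omega .$$
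\end{itemize}

We also need some facts about root systems \cite[Chapter 1]{Hu}. Distinct simple roots satisfy $\ip{\alpha_i}{\alpha_j}\le0$, and $\sigma_{\alpha_i}$ permutes $R_+\setminus\{\alpha_i\}$. Each orbit meets $\overline\cC$ exactly once, and the stabiliser of a point of $\overline\cC$ is generated by the simple reflections that fix it. A linear map commuting with $G$ has every root as an eigenvector, with equal eigenvalues on non-orthogonal roots. It is therefore a linear combination of the $P_j$.

The next proof is the energy method for invariant convex sets, in the spirit of \cite{Ou}. The algebraic input is the following.

\begin{lemma}\label{roots}
If $x\in\cC$, $z\in\overline\cC$ and $\ip{\alpha_i}z=0$, then
$$\sum_{\beta\in R_+}\kappa(\beta)\frac{\ip\beta{\alpha_i}\ip\beta z}{\ip\beta x^2}\le0 .$$
\end{lemma}

\begin{proof}
The root $\alpha_i$ and the roots orthogonal to it contribute nothing. The other positive roots come in pairs $\beta$ and $\beta'=\beta-\ip\beta{\alpha_i}\alpha_i$, with $\ip\beta{\alpha_i}>0$. We have
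$$\kappa(\beta')=\kappa(\beta),\quad \ip{\beta'}{\alpha_i}=-\ip\beta{\alpha_i},\quad \ip{\beta'}z=\ip\beta z\ge0,\quad 0<\ip{\beta'}x<\ip\beta x.$$
So the pair contributes $\kappa(\beta)\ip\beta{\alpha_i}\ip\beta z\big(\ip\beta x^{-2}-\ip{\beta'}x^{-2}\big)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let first $\Lambda=\overline\cC$. By truncating and mollifying inside $\cC$, we may assume that $v$ is smooth with compact support. Then $u=H_tv$ is an equivariant Schwartz field.

For $x\in\overline\cC$, let $z(x)$ be the point of $\overline\cC$ nearest to $u(x)$, and put $n=u-z$. Then
\begin{equation}\label{moreau}
n=-\sum_i\lambda_i\alpha_i,\qquad\lambda_i\ge0,\qquad\lambda_i\ip{\alpha_i}z=0 .
\end{equation}
Suppose that $\ip{\alpha_i}x=0$. Then $\ip{\alpha_i}{u(x)}=0$ by equivariance. If we had $\ip{\alpha_i}{z(x)}>0$, then $\lambda_i=0$ and
$$\ip{\alpha_i}u=\ip{\alpha_i}z-\sum_{j\ne i}\lambda_j\ip{\alpha_i}{\alpha_j}>0,$$
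a contradiction. Hence $n(x)$ is fixed by the stabiliser of $x$, and $n$ extends to a bounded Lipschitz equivariant field on $\RN$.

Let $D(t)=\int\|n\|^2d\omega$. The squared distance to a closed convex set is $C^1$, so $D'(t)=2\int\ip n{\Delta u}d\omega$. An equivariant field satisfies $u-u\circ\sigma_\beta=\ip\beta u\beta$. Thus (v) gives
$$D'(t)=-2|G|\int_\cC\bigg(\sum_j\ip{\partial_jn}{\partial_ju}+2\sum_{\beta\in R_+}\kappa(\beta)\frac{\ip\beta n\ip\beta u}{\ip\beta x^2}\bigg)d\omega .$$
The first sum is nonnegative, because the identity minus the projection onto a convex set is a monotone map. By \eqref{moreau} the second sum equals
$$\sum_{\beta\in R_+}\kappa(\beta)\frac{\ip\beta n^2}{\ip\beta x^2}-\sum_i\lambda_i\sum_{\beta\in R_+}\kappa(\beta)\frac{\ip\beta{\alpha_i}\ip\beta z}{\ip\beta x^2}.$$
This is nonnegative by Lemma \ref{roots}, since $\ip{\alpha_i}z=0$ whenever $\lambda_i>0$. So $D'\le0$. As $D(0)=0$, we get $n=0$, which is the claim.

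Now let $\Lambda=\cC^*$. If $w\in L^2$ is equivariant and $\overline\cC$-valued on $\cC$, the first case gives
$$\int\ip{H_tv}w\,d\omega=\int\ip v{H_tw}\,d\omega\ge0.$$
Since $\cC^*$ is dual to $\overline\cC$ and $H_tv$ is continuous, $H_tv\in\cC^*$ on $\cC$.
\end{proof}

For an equivariant field we write $v=\sum_iv_i\alpha_i$ on $\cC$. We say that $v\succeq0$ if all $v_i\ge0$ a.e. on $\cC$. By (iv), $\cL v=c_\kappa e^{\|\cdot\|^2/2}H_{1/2}(e^{\|\cdot\|^2/2}v)$. So Theorem \ref{cone}, truncation and dominated convergence give
\begin{equation}\label{Lpos}
v\succeq0\ \Longrightarrow\ \cL v\succeq0,\qquad\text{provided }\int\|v\|e^{r\|x\|}d\omega<\infty\text{ for all }r .
\end{equation}

We denote the field $x\mapsto x$ by $X$. Its coordinates $X_i$ are strictly positive on $\cC$. Indeed, split $x\in\cC$ as $x^+-x^-$ according to the signs of its coordinates. Then $0\le\ip x{x^-}\le-\|x^-\|^2$, so $x^-=0$. If some $X_i(x)$ vanished, we would have $\ip x{\alpha_i}\le0$, which is false.

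\section{Proof of Theorem \ref{laplace}: the inequality}

From now on $0<p<1$ and $q=p/(p-1)$. Thus $1-q=1/(1-p)$ and $(q-1)p=q$. We say that $f$ has \emph{Gaussian bounds} if
$$ce^{-C\|x\|^2}\le f(x)\le Ce^{-c\|x\|^2}.$$
We call $f=e^{-\varphi}$ \emph{admissible} if it is invariant and smooth, has Gaussian bounds, and $\|\nabla\varphi(x)\|\le C(1+\|x\|)$.

\begin{lemma}\label{adm}
If $f$ is invariant and has Gaussian bounds, then $(\cL f)^{q-1}$ is admissible, and
\begin{equation}\label{moment}
\cL(\|x\|^2f)(y)\le C(1+\|y\|^2)\,\cL f(y).
\end{equation}
\end{lemma}

\begin{proof}
By (i) and (ii), $\log\cL f$ is smooth, invariant and convex, and it lies between $c\|y\|^2-C$ and $C(1+\|y\|^2)$. Such a convex function has gradient $O(1+\|y\|)$. For small $\delta>0$, Jensen's inequality and (ii) give
$$\exp\bigg(\delta\,\frac{\cL(\|x\|^2f)}{\cL f}\bigg)\le\frac{\cL(e^{\delta\|x\|^2}f)}{\cL f}\le Ce^{C\|y\|^2},$$
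which is \eqref{moment}.
\end{proof}

Fix an admissible $f=e^{-\varphi}$, and put $F=\cL f$ and $g=F^{q-1}=e^{-\psi}$. The finite measure $f(x)g(y)E(x,y)\,d\omega(x)d\omega(y)$ has the marginals
$$d\mu=f\,\cL g\,d\omega,\qquad d\nu=F^qd\omega .$$
The two conditional expectations are
$$Uv=\frac{\cL(fv)}{\cL f},\qquad U^*w=\frac{\cL(gw)}{\cL g}.$$
They are mutually adjoint contractions between the Hilbert spaces $\mathcal H_\mu$ and $\mathcal H_\nu$ of equivariant fields in $L^2(\mu)$ and $L^2(\nu)$.

Since $\cL f,\cL g\ge c$, the Cauchy--Schwarz inequality shows that $fv$ and $gw$ satisfy the integrability condition in \eqref{Lpos} for all $v\in\mathcal H_\mu$, $w\in\mathcal H_\nu$. Hence $U$ and $U^*$ preserve the order $\succeq$. Clearly $X\in\mathcal H_\nu$, and \eqref{moment} shows that $X$ and $\nabla\varphi$ belong to $\mathcal H_\mu$.

The functions $f,g,\cL f,\cL g$ are invariant, so the Dunkl operators act on them as ordinary derivatives. Therefore \eqref{inter} gives
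\begin{equation}\label{four}
\begin{aligned}
U\nabla\varphi&=X,&\qquad UX&=\nabla\log F=(1-p)\nabla\psi,\\
U^*\nabla\psi&=X,&\qquad U^*X&=\nabla\log\cL g .
\end{aligned}
\end{equation}
In particular, the self-adjoint operator $S=U^*U$ satisfies
\begin{equation}\label{eigen}
SX=(1-p)X .
\end{equation}

\begin{proposition}\label{key}
We have $0\le S\le1-p$ on $\mathcal H_\mu$. Consequently
\begin{equation}\label{keyineq}
\int\|y\|^2d\nu\le(1-p)\int\|\nabla\varphi\|^2d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $-AX\preceq v\preceq AX$ for a constant $A$. Since $S$ preserves the order, \eqref{eigen} gives $|(S^kv)_i|\le A(1-p)^kX_i$ for all $k$ and $i$. Hence $\|S^kv\|_{\mathcal H_\mu}=O((1-p)^k)$. By the spectral theorem, the spectral measure of $v$ is carried by $[0,1-p]$. Such fields $v$ are dense, because every $X_i$ is positive on $\cC$. This proves the first claim. The left side of \eqref{keyineq} is $\|U\nabla\varphi\|^2_{\mathcal H_\nu}=\ip{S\nabla\varphi}{\nabla\varphi}_{\mathcal H_\mu}$, which proves the second.
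\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}: inequality and monotonicity]
Put $u=f^p$ and
$$Q(t)=\int(\cL f_t)^qd\omega.$$
The norm $\|f_t\|_p$ is constant by (iv). As $q<0$, we must show that $Q$ is nondecreasing and that $Q\le C_p^q\|f\|_p^q$. Until the last step we assume that $f$ is bounded and supported in a ball $B(0,r)$.

\smallskip
\emph{Step 1: $t>0$.} Write $f_t=e^{-\varphi}$. By (i) and (iv), $e^{\|x\|^2/(4t)}H_tu(x)$ is the ordinary Laplace transform of a compactly supported positive measure. So $\varphi-\|x\|^2/(4pt)$ has bounded first and second derivatives, and $f_t$ is admissible. Moreover
$$\Delta\varphi=\sum_j\partial_j^2\varphi+2\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\partial_\alpha\varphi}{\ip\alpha x}$$
is bounded, because $\partial_\alpha\varphi$ vanishes on $\alpha^\perp$. All these bounds are locally uniform in $t>0$.

The heat equation for $e^{-p\varphi}$ reads $\partial_t\varphi=\Delta\varphi-p\|\nabla\varphi\|^2$. Equivalently,
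$$\partial_tf_t=\Delta f_t-(1-p)\|\nabla\varphi\|^2f_t .$$
In particular $|\partial_tf_t|\le C(1+\|x\|^2)f_t$, and Lemma \ref{adm} allows us to differentiate under the integrals. Using \eqref{inter} twice, we find for $F=\cL f_t$ that
$$\partial_tF=\|y\|^2F-(1-p)\cL(\|\nabla\varphi\|^2f_t).$$
With $\mu,\nu$ attached to $f_t$, this gives
$$Q'(t)=q\bigg(\int\|y\|^2d\nu-(1-p)\int\|\nabla\varphi\|^2d\mu\bigg).$$
By Proposition \ref{key}, $Q'(t)\ge0$.

\smallskip
\emph{Step 2: $t\to0$.} We have $H_tu\le\|u\|_\infty$ and $h_t(x,y)\le Ct^{-\bN/2}e^{-(\|x\|-\|y\|)^2/(4t)}$. Hence $f_t\le Ce^{-c\|x\|^2}$ uniformly for $t\le1$. Also $f_t\to f$ a.e. along a sequence $t\to0$. Along it $\cL f_t\to\cL f$ pointwise. Fatou's lemma and Step 1 give $Q(0)\le Q(t)$ for all $t>0$.

\smallskip
\emph{Step 3: $t\to\infty$.} The quantity $\int(\cL(u^{1/p}))^qd\omega$ does not change when $u$ is replaced by $\lambda^{\bN}u(\lambda\,\cdot)$. Applying this rescaling to $H_tu$ with $\lambda=\sqrt{2t}$, we obtain the function
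$$c_\kappa^{-1}e^{-\|x\|^2/2}\int e^{-\|y\|^2/(4t)}E\big(x,y/\sqrt{2t}\big)u(y)\,d\omega(y).$$
It has Gaussian bounds uniformly for $t\ge1$, and it tends to $c_\kappa^{-1}\|u\|_1e^{-\|x\|^2/2}$. By (ii),
$$\|e^{-\|\cdot\|^2/2}\|_p=(c_\kappa p^{-\bN/2})^{1/p},\qquad \|\cL e^{-\|\cdot\|^2/2}\|_q=c_\kappa(c_\kappa|q|^{-\bN/2})^{1/q},$$
and the quotient of the second by the first is $C_p$. Dominated convergence now gives $Q(t)\to C_p^q\|f\|_p^q$.

\smallskip
\emph{Step 4: general $f$.} The functions $f^{(k)}=\min(f,k)\chi_{B(0,k)}$ increase to $f$, and $\cL f^{(k)}_t$ increases to $\cL f_t$ for every $t\ge0$. The integrals $\int(\cL f_t^{(k)})^qd\omega$ are finite for large $k$ by Steps 1--3. So they decrease to $Q(t)$, and both assertions pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{laplace}: extremal functions}

We keep the notation of Section 3 and first identify the top eigenspace of $S$.

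\begin{proposition}\label{rigid}
If $f$ is admissible and equality holds in \eqref{keyineq}, then $f$ is an invariant Gaussian.
\end{proposition}

\begin{proof}
By Proposition \ref{key}, equality means that $S\nabla\varphi=(1-p)\nabla\varphi$. The projections $P_j$ act on $\mathcal H_\mu$ and commute with $S$. Fix $j$, and choose $a_j$ so that
$$v=P_j\nabla\varphi-a_jP_jX$$
is orthogonal to $X$ in $\mathcal H_\mu$. Then $Sv=(1-p)v$. It suffices to prove that $v=0$, so suppose not.

Let $v^\pm\succeq0$ be the equivariant fields with coordinates $\max(\pm v_i,0)$. They take values in $V_j$, and $v=v^+-v^-$. A nonzero field $w\succeq0$ satisfies $\ip{w(x)}x>0$ on a set of positive measure, and $\ip{w(x)}x\ge0$ almost everywhere. Since $v$ is orthogonal to $X$, both $v^+$ and $v^-$ are nonzero.

We have $Sv^+\succeq Sv=(1-p)v$ and $Sv^+\succeq0$. Hence $Sv^+-(1-p)v^+\succeq0$. This field is orthogonal to $X$ by \eqref{eigen}, so it vanishes. Thus $v^+$, and with it $v^-$, is an eigenvector:
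\begin{equation}\label{pm}
(1-p)v^\pm=\frac{\cL w^\pm}{\cL g}\quad\text{a.e.},\qquad w^\pm=g\,Uv^\pm\succeq0,\qquad w^\pm\ne0 .
\end{equation}

The fields $\cL w^\pm$ are smooth, equivariant and $V_j$-valued. They vanish at the origin, since $G$ fixes no nonzero vector. Their differentials at the origin commute with $G$, so they have the form $b_\pm P_j$. We compute the Dunkl divergence of $\cL w^\pm$ at the origin, once from the definition of $T_\xi$ and once from \eqref{inter}. This gives
$$b_\pm\bigg(\dim V_j+2\sum_{\alpha\in R_+\cap V_j}\kappa(\alpha)\bigg)=\int\ip{w^\pm(y)}y\,d\omega(y)>0 .$$
So $b_\pm>0$. Take a simple root $\alpha_i\in V_j$. By \eqref{pm},
$$v_i^\pm(x)=b'_\pm X_i(x)+O(\|x\|^2)\qquad\text{a.e. on $\cC$ near }0,\qquad b'_\pm>0.$$
Therefore $v_i^+$ and $v_i^-$ are both positive a.e. on a nonempty open subset of $\cC$. This contradicts $v_i^+v_i^-=0$.
\end{proof}

\begin{lemma}\label{back}
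If $u\in L^1(d\omega)$ and $H_1u$ is an invariant Gaussian, then $u$ agrees a.e. with an invariant Gaussian.
\end{lemma}

\begin{proof}
By (ii) and (iv), $\mathcal F_\kappa u(\xi)=c\exp(-\sum_jb_j\|P_j\xi\|^2)$ with real $b_j$. Since $\mathcal F_\kappa u\in C_0$, all $b_j$ are positive. The injectivity of $\mathcal F_\kappa$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}: extremal functions]
Invariant Gaussians give equality, by the computation of Step 3 on each factor $V_j$. For the converse we use two operations that preserve extremality.

(a) If $f$ is extremal, so is $f_1=(H_1(f^p))^{1/p}$. This follows from the monotonicity and \eqref{main}.

(b) If $f$ is extremal, so is $g=(\cL f)^{q-1}$, and $f=c(\cL g)^{q-1}$ a.e. Indeed, $g^p=(\cL f)^q$. Fubini's theorem, the reverse H\"older inequality and \eqref{main} give
\begin{align*}
\|g\|_p\|\cL f\|_q=\int g\,\cL f\,d\omega&=\int f\,\cL g\,d\omega\\
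&\ge\|f\|_p\|\cL g\|_q\ge C_p\|f\|_p\|g\|_p=\|g\|_p\|\cL f\|_q .
\end{align*}
So equality holds throughout, and equality in H\"older's inequality gives the formula for $f$.

Now let $f$ be extremal. By (i) and (iv), $f_1\ge ce^{-C\|x\|^2}$. Hence the extremal function $g=(\cL f_1)^{q-1}$ satisfies $g\le Ce^{-c\|y\|^2}$, and the extremal function $h=(H_1(g^p))^{1/p}$ has Gaussian bounds. Put $k=(\cL h)^{q-1}$. By (b), $h=c(\cL k)^{q-1}$. By Lemma \ref{adm}, both $k$ and $h$ are admissible.

Apply the construction of Section 3 to $h=e^{-\varphi}$. The last identity in \eqref{four} becomes $U^*X=\nabla\log\cL k=(1-p)\nabla\varphi$. Therefore
$$\int\|y\|^2d\nu=\ip{U\nabla\varphi}X_{\mathcal H_\nu}=\ip{\nabla\varphi}{U^*X}_{\mathcal H_\mu}=(1-p)\int\|\nabla\varphi\|^2d\mu .$$
By Proposition \ref{rigid}, $h$ is an invariant Gaussian. The same is then true of $g$ by Lemma \ref{back}, of $f_1=c(\cL g)^{q-1}$ by (ii), and finally of $f$ by Lemma \ref{back}.
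\end{proof}

\section{Proof of Theorem \ref{santalo} and Corollary \ref{cor}}

We need an elementary lower bound with the exact exponent:
\begin{equation}\label{lower}
E(x,y)\ge e^{-2}(1+\|x\|\|y\|)^{-\bN}e^{\ip xy}.
\end{equation}
To see it, note that (i) gives
$$\ip y{\nabla_yE(x,y)}+\sum_{\alpha\in R_+}\kappa(\alpha)\big(E(x,y)-E(x,\sigma_\alpha y)\big)=\ip xyE(x,y).$$
Since $E>0$, we get $\frac d{dt}\log E(x,ty)\ge\ip xy-\bN/t$. Integrate from $t_0=(1+\|x\|\|y\|)^{-1}$ to $1$, and use $E(x,t_0y)\ge e^{-1}$.

\begin{proof}[Proof of Theorem \ref{santalo}: the inequalities]
Put
$$I_p(u)=\int\big[\cL(u^{1/p})(y/p)\big]^qd\omega(y)=p^{\bN}\|\cL(u^{1/p})\|_q^q .$$
By Theorem \ref{laplace},
\begin{equation}\label{Ip}
I_p(u)\le I_p(H_tu)\le c_\kappa^2\big(p^q(1-p)\big)^{\bN/2}\|u\|_1^{q-1}.
\end{equation}
The upper bound for $E$ in (i) and the invariance of $u$ give
$$\cL(u^{1/p})(y/p)\le\|u\|_1\sup_x\big(e^{\ip xy/(1-p)}u(x)\big)^{(1-p)/p}=\|u\|_1\,u^\circ\Big(\frac y{1-p}\Big)^{1/q}.$$
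Hence $I_p(u)\ge\|u\|_1^q(1-p)^{\bN}\|u^\circ\|_1$. Letting $p\to0$ in \eqref{Ip}, we obtain $\|u\|_1\|u^\circ\|_1\le c_\kappa^2$. This applies to $v=H_tu$ as well.

For the first inequality in \eqref{BS}, it remains to show that $\limsup_{p\to0}I_p(v)\le\|v^\circ\|_1$. The function $v$ is positive and continuous. For a ball $B'\subset B(0,r)$, \eqref{lower} gives
$$\big[\cL(v^{1/p})(y/p)\big]^q\le\bigg(\frac{e^2(1+r\|y\|/p)^{\bN}}{\omega(B')}\bigg)^{|q|}\Big(\inf_{x\in B'}e^{\ip xy}v(x)\Big)^{-1/(1-p)}.$$
The first factor tends to $1$ as $p\to0$. Shrinking $B'$ to an arbitrary point, we see that the upper limit of the left side is at most $v^\circ(y)$. The choice $B'=B(2y/\|y\|,1)$ bounds the left side by $C(1+\|y\|)^{\bN}e^{-\|y\|}$ for all $p\le1/2$. Fatou's lemma completes the proof of \eqref{BS}.

An invariant convex body $K$ has its centroid at the origin. Let $\|\cdot\|_K$ be its gauge, and take $u=e^{-\|\cdot\|_K^2/2}$. Then $u^\circ=e^{-\|\cdot\|_{K^\circ}^2/2}$, and $\|u\|_1=c_\kappa\omega(K)/\omega(B)$ by homogeneity. This gives \eqref{BSK}. It also reduces the equality case of \eqref{BSK} to that of \eqref{BS}.
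\end{proof}

\begin{proof}[Proof of Theorem \ref{santalo}: the case of equality]
Invariant Gaussians give equality by direct computation. Conversely, let $\|u\|_1\|u^\circ\|_1=c_\kappa^2$. By \eqref{BS} the smooth positive function $v=H_1u=e^{-\varphi}$ is extremal too. We will show that $\varphi-\varphi(0)$ is homogeneous of degree two, using Ball's level set argument \cite{Ba,AKM}; compare \cite{CKLR}.

We have $v^{\circ\circ}\ge v$, while \eqref{BS} applied to $v^\circ$ gives $\|v^{\circ\circ}\|_1\le\|v\|_1$. So $v=v^{\circ\circ}$ a.e., and $\varphi$ is convex. Being invariant, it is minimal at the origin, and we normalise $\varphi(0)=0$. Let $\varphi^*$ be its Legendre transform, so that $v^\circ=e^{-\varphi^*}$.

For $s,t>0$ the sets $K_s=\{\varphi\le s\}$ and $L_t=\{\varphi^*\le t\}$ are invariant convex bodies, and $L_t\subset(s+t)K_s^\circ$. Put
$$a(s)=e^{-s}\omega(K_s),\qquad b(t)=e^{-t}\omega(L_t),\qquad m(r)=e^{-r}(2r)^{\bN/2}\omega(B).$$
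Their integrals over $(0,\infty)$ are $\|v\|_1$, $\|v^\circ\|_1$ and $c_\kappa$. By \eqref{BSK},
$$a(s)b(t)\le m\big((s+t)/2\big)^2.$$
For $0<\theta<1$ define $s(\theta)$ and $t(\theta)$ by $\int_0^{s}a=\theta\|v\|_1$ and $\int_0^{t}b=\theta\|v^\circ\|_1$. These are locally Lipschitz increasing bijections onto $(0,\infty)$, and
$$c_\kappa=\int_0^1m\Big(\frac{s+t}2\Big)\frac{s'+t'}2\,d\theta\ge\int_0^1\sqrt{a(s)s'\,b(t)t'}\,d\theta=\sqrt{\|v\|_1\|v^\circ\|_1}=c_\kappa .$$
Hence $s'=t'$ a.e., so $s=t$, and $a(s)b(s)=m(s)^2$ for a.e. $s$.

For such $s$, \eqref{BSK} gives $\omega(L_s)\ge\omega(2sK_s^\circ)$, and therefore $L_s=2sK_s^\circ$. If $\varphi(x)=s$, then $x\in\partial K_s$, so some $y\in L_s$ satisfies $\ip xy=2s\ge\varphi(x)+\varphi^*(y)$. This forces $y=\nabla\varphi(x)$, and thus
$$\ip x{\nabla\varphi(x)}=2\varphi(x).$$
By continuity along rays this holds wherever $\varphi>0$, and it is trivial where $\varphi=0$. So $\varphi$ is homogeneous of degree two. As it is smooth at the origin, it is a quadratic form. Hence $v$ is an invariant Gaussian, and Lemma \ref{back} finishes the proof.
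\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $p=1-\rho^2$, so that $q=1-\rho^{-2}$, and put $f=he^{-\|\cdot\|^2/(2p)}$. By (iv),
$$M_\rho h(y)=c_\kappa^{-1}p^{-\bN/2}e^{-\rho^2\|y\|^2/(2p)}\cL f(\rho y/p).$$
Since $q\rho^2/p=-1$, the quotient $\|M_\rho h\|_{L^q(\gamma)}/\|h\|_{L^p(\gamma)}$ is a fixed multiple of $\|\cL f\|_q/\|f\|_p$. By Theorem \ref{laplace} it is smallest for $h=1$, where it equals $1$. This proves \eqref{hyper}, after truncating $h$ if $\|h\|_{L^p(\gamma)}=\infty$.

For \eqref{tal} we follow \cite{Fa}. By Kantorovich duality, $\frac12W_2(\mu_1,\mu_2)^2$ is the supremum of $\int a\,d\mu_1+\int b\,d\mu_2$ over bounded continuous $a,b$ with $a(x)+b(y)\le\frac12\|x-y\|^2$. Averaging over $G$, we may take $a$ and $b$ invariant. For $u=e^{a-\|\cdot\|^2/2}$ we have $e^{b-\|\cdot\|^2/2}\le u^\circ$. So \eqref{BS} gives $\int e^ad\gamma\int e^bd\gamma\le1$. It remains to add the two entropy inequalities
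$$\int a\,d\mu_1\le\mathrm{Ent}(\mu_1|\gamma)+\log\int e^ad\gamma,\qquad \int b\,d\mu_2\le\mathrm{Ent}(\mu_2|\gamma)+\log\int e^bd\gamma. \qedhere$$
\end{proof}

\end{document}
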